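\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\sA}{\mathsf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\osc}{osc}

\title{Infinite Horizon Mean Field Games on Networks and Tori:\\ the Sharp Range of Validity of the Mean Field Limit}
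\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$-player stochastic differential games on a network, or on a torus of any dimension, with a discount rate $\delta_N\to0$. The players have bounded controls and use symmetric Markov strategies which depend on the whole configuration. No monotonicity is assumed, and the coupling may be local. If $N\delta_N\to\infty$, every limit point of the Nash equilibria is a stationary weak equilibrium of the mean field game. This condition is sharp: for $\delta_N$ proportional to $1/N$, and for the ergodic game, we construct smooth solutions of the Nash system whose limits are not even weak equilibria. On networks, the equilibrium costs stay asymptotically between the extreme mean field costs for every $\delta_N\to0$, the ergodic game included.
\end{abstract}

\section{Introduction and main results}

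Mean field games (MFGs for short) were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} to describe the Nash equilibria of games with many identical players. The passage to the limit is hardest when the players observe each other, because a deviation then changes the behavior of the opponents. On a fixed time interval this problem is well understood. Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} solved it under a monotonicity condition. Lacker \cite{La} proved without monotonicity that all limit points are weak MFG equilibria. Local couplings are treated in \cite{Ca,Dj}.

Much less is known about the stationary system
\begin{equation}\label{eq:MFG}
-\mu\partial^2u+H(z,\partial u)+\rho=F(m),\qquad
\mu\partial^2m+\partial\bigl(m\,\partial_pH(z,\partial u)\bigr)=0 .
\end{equation}
Systems of this type are limits of ergodic games in which each player sees only his own position \cite{LL,Fe,ABC}. Cardaliaguet and Rainer \cite{CR} showed that approximate equilibria with memory have many other limits. They left open the case of Markov strategies, that is, of the ergodic Nash system of \cite{BF}; see also \cite{CZ}. Recent long time results concern displacement monotone games, either linear-quadratic \cite{Re} or open-loop \cite{CZi}. On networks, \eqref{eq:MFG} was solved by Camilli and Marchi \cite{CM} and, with general Kirchhoff conditions and unbounded local couplings, by Achdou, Dao, Ley and Tchou \cite{ADLT}. Its derivation in these works is formal.

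We ask how patient the players can be before the stationary MFG ceases to describe them. For symmetric Markov equilibria and general couplings the answer is that the effective horizon $1/\delta$ must be $o(N)$. By comparison, the change of measure used in \cite{La} has a variance which grows exponentially with the horizon, so it reaches only horizons of order $\log N$.

The threshold can be guessed as follows. Suppose that all the players share the same continuation value. It is bounded by $C/\delta$, so its variance per unit of time is on average at most $C/\delta$. The deviation of a typical player moves its expectation by $N^{-1/2}$ times its standard deviation, hence by $(N\delta)^{-1/2}$. The difficulty is that the players see each other and could reward or punish individuals, so their values might differ by $1/\delta$. Our main estimate, Proposition~\ref{prop:values}, shows that all but $o(N)$ players have the same value up to a constant. It holds because a rule which reads only the current, unlabelled configuration cannot keep track of a macroscopic set of diffusing players.

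Several ideas are borrowed. The weak equilibria, and the averaging over the deviating player, are adapted from \cite{La}. A trade-off between patience and population size is familiar in repeated games \cite{Gr,SW}. The use of extreme continuation values in Theorem~\ref{thm:cost} comes from games with Brownian signals \cite{SS,FS}. The example in Theorem~\ref{thm:sharp} is reminiscent of the continuum of steady states found in \cite{TM}.

The rest of this section describes the model and states the results. Section~\ref{sec:prelim} contains estimates on particles with bounded drifts. Section~\ref{sec:Nash} compares the values of different players. The main results are proved in Section~\ref{sec:proofs}.

\subsection{The state space and the controlled processes}

The state space $\Gamma$ is either a flat torus of dimension $d\ge1$, or a bounded network, in which case $d=1$. A network is a finite connected union of segments, the edges, which meet only at their endpoints, the vertices. As in \cite{ADLT}, the diffusion coefficient $\mu$ is a positive constant $\mu_e$ on each edge $e$, and a weight $\gamma_{we}>0$ is given for each endpoint $w$ of $e$. Let $\cD$ be the space of continuous functions which are $C^2$ on each closed edge and satisfy the Kirchhoff conditions
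\begin{equation}\label{eq:Kirchhoff}
\sum_{e\ni w}\gamma_{we}\,\mu_e\,\partial_e\phi(w)=0\qquad\text{at every vertex }w,
\end{equation}
where $\partial_e$ is the outward derivative along $e$. On a torus, $\mu>0$ is constant, $\partial$ is the gradient, $\partial^2$ is the Laplacian and $\cD=C^2(\Gamma)$.

We write $\cP$ for the probability measures on $\Gamma$ with the weak topology, $\langle\phi,m\rangle=\int\phi\,dm$, and $\av_j=\frac1N\sum_{j=1}^N$. The empirical measure of $x\in\Gamma^N$ is $m_x=\av_j\delta_{x_j}$.

Given bounded progressively measurable drifts $a^1,\dots,a^N$, the players follow a continuous process $X=(X^1,\dots,X^N)$ which spends zero time at the vertices and satisfies
\begin{equation}\label{eq:Ito}
d\phi(X^j_t)=(\mu\partial^2\phi+a^j_t\cdot\partial\phi)(X^j_t)\,dt+(\sqrt{2\mu}\,\partial\phi)(X^j_t)\cdot dB^j_t,\qquad\phi\in\cD,
\end{equation}
with independent Brownian motions $B^j$. For zero drifts on a network, the $X^j$ are independent copies of the diffusion of \cite{FW,FSh}. The general case is defined by Girsanov's theorem. We set $m^N_t=m_{X_t}$.

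\subsection{The $N$-player game}

We make the following assumptions.
\begin{itemize}
\item The controls take their values in a compact convex set $\sA\subset\R^d$.
\item $L:\Gamma\times\cP\times\sA\to\R$ is continuous and convex in its last variable. On a network, continuity is required only on each closed edge separately.
\item $F:[0,\infty)\to\R$ is bounded and uniformly continuous.
\item For each $N$, $\Gamma$ is partitioned into $n_N=o(N)$ cells of positive volume, whose diameters tend to zero uniformly. On a network each cell lies in an edge. If $z$ belongs to the cell $S$, we set $K_Nm(z)=m(S)/|S|$.
\end{itemize}
The running cost in the $N$-player game, and its limit for a density $m$, are
\[
f_N(z,m,a)=L(z,m,a)+F(K_Nm(z))+r_N(z,m),\qquad f(z,m,a)=L(z,m,a)+F(m(z)),
\]
where $r_N$ is bounded and Borel, with $\sup|r_N|\to0$. Thus the local interaction may have any range which tends to zero and contains many players on average.

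\begin{defn}\label{def:eq}
Let $\delta\ge0$. A \emph{symmetric equilibrium} consists of Borel feedbacks $a^i(x)=a(x_i,m_x)\in\sA$, continuous functions $v^i(x)=v(x_i,m_x)$ on $\Gamma^N$, and a number $\lambda$, equal to $0$ if $\delta>0$, with the following property. If player $i$ uses any control $\beta$ and the others use their feedbacks, then for every $x$ and every bounded stopping time $\sigma$,
\begin{equation}\label{eq:DPP}
v^i(x)\le\E_x\Bigl[\int_0^\sigma e^{-\delta t}\bigl(f_N(X^i_t,m^N_t,\beta_t)-\lambda\bigr)dt+e^{-\delta\sigma}v^i(X_\sigma)\Bigr],
\end{equation}
with equality when $\beta_t=a^i(X_t)$.
\end{defn}

For $\delta>0$ these are the symmetric stationary Markov Nash equilibria, and $v^i$ is the discounted cost. For $\delta=0$, $\lambda$ is the ergodic cost. In both cases \eqref{eq:DPP} is the probabilistic form of the Nash system
\begin{equation}\label{eq:Nash}
\lambda+\delta v^i-\sum_j\mu(x_j)\partial_j^2v^i-\sum_{j\ne i}a^j\cdot\partial_jv^i+\max_{a\in\sA}\bigl\{-a\cdot\partial_iv^i-f_N(x_i,m_x,a)\bigr\}=0,
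\end{equation}
where $a^j$ is a maximizer in the $j$-th equation and \eqref{eq:Kirchhoff} holds in each variable. We have $|\lambda+\delta v^i|\le\sup|f_N|$. Equilibria exist if $L$ is strictly convex in $a$, see Proposition~\ref{prop:exist}.

We observe the game at a typical time. If $\delta>0$, fix any initial configuration $x^N$ and let $M_N=\delta\int_0^\infty e^{-\delta t}\,\mathrm{Law}(X_t)\,dt$. If $\delta=0$, let $M_N$ be the invariant law of $X$. With $S_t$ the transition semigroup of $X$, we have
\begin{equation}\label{eq:quasi}
M_NS_t\le e^{\delta t}M_N .
\end{equation}
The average normalized cost $\av_i(\lambda+\delta v^i(x^N))$ is equal to
\begin{equation}\label{eq:rho}
\rho_N=\int\av_if_N(x_i,m_x,a^i(x))\,M_N(dx).
\end{equation}

\subsection{The mean field game}

Without monotonicity, the limit may be a mixture of solutions of \eqref{eq:MFG}, or may oscillate in time. We therefore use a stationary version of the weak equilibria of \cite{La}.

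Let $m=(m_t)_{t\ge0}$ be a stationary continuous process in $\cP$ whose values have densities. A \emph{feedback} is a Borel map $\beta(t,z,m)\in\sA$ which depends on $m$ only through $(m_s)_{s\le t}$. Conditionally on $m$, let $X^\beta$ be the diffusion with initial law $m_0$ and drift $\beta(t,\cdot,m)$, and set
\[
J_T(\beta)=\E\int_0^Tf\bigl(X^\beta_t,m_t,\beta(t,X^\beta_t,m)\bigr)dt .
\]

\begin{defn}\label{def:weak}
The pair $(m,\rho)$, $\rho\in\R$, is a \emph{stationary weak equilibrium} if there are a feedback $\alpha$ and a constant $C$ such that $m_t$ is the conditional law of $X^\alpha_t$ given $m$ for all $t$, and
\[
\rho T-C\le\inf_\beta J_T(\beta)\le J_T(\alpha)\le\rho T\qquad\text{for all }T>0 .
\]
\end{defn}

Thus $\alpha$ is optimal in the long run, with cost $\rho$, for a player who takes $m$ as given, and $\alpha$ reproduces $m$. A classical solution of \eqref{eq:MFG} whose optimal drift lies in $\sA$ gives an example in which $m$ is constant.

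\subsection{Main results}

\begin{thm}\label{thm:main}
Let $\delta_N\to0$ and $N\delta_N\to\infty$. Consider any sequence of symmetric equilibria, and start $X$ from $M_N$. Then $(m^N,\rho_N)$ is tight in $C([0,\infty);\cP)\times\R$, and every limit point is a stationary weak equilibrium.

The same holds for any $\delta_N\to0$, and in particular for $\delta_N=0$, if $\osc v^1=o(N)$.
\end{thm}

The next result shows that neither condition can be weakened. Here \emph{smooth} means $C^\infty$ in $z$ and in finitely many trigonometric moments of $m$.

\begin{thm}\label{thm:sharp}
Let $\Gamma$ be the circle $\R/2\pi\mathbb Z$ or the segment $[0,\pi]$, with $\mu=1$. Let $\vartheta\ge0$ and $\delta_N=\vartheta/N$. There are running costs of each of the forms
\[
\text{\rm(a)}\quad f_N=\tfrac12|a-b(z,m)|^2+G(z,m),\qquad\quad
\text{\rm(b)}\quad f_N=\tfrac12a^2+G(z,m)+r_N(z,m),
\]
with $b,G$ smooth and independent of $N$ and $r_N=O(1/N)$ smooth, for which the following holds when $\sA$ is a large enough interval. For every $N$, \eqref{eq:Nash} has a smooth symmetric solution with $\osc v^1=O(N)$, in which the constraint $a\in\sA$ is inactive. No limit point of $m^N$ is a stationary weak equilibrium, for any $\rho$.
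\end{thm}

Beyond the threshold the states may thus leave the MFG. On a network, the costs cannot. Let $\rho_-$ and $\rho_+$ be the infimum and the supremum of $\rho$ over the stationary weak equilibria.

\begin{thm}\label{thm:cost}
Let $\Gamma$ be a network or a circle, and let $\delta_N\to0$, the value $\delta_N=0$ being allowed. For any sequence of symmetric equilibria,
\[
\rho_--o(1)\le\lambda+\delta_Nv^i(x)\le\rho_++o(1)\qquad\text{uniformly in $i$ and $x$}.
\]
\end{thm}

Finally, we return to the setting of \cite{ADLT}. Let $\Gamma$ be a network. Let $H$ be $C^1$ on each edge and convex in $p$, with $H\ge c|p|^q-C$ and $|\partial_pH|\le C(1+|p|^{q-1})$ for some $q\in(1,2]$. Let $F$ be continuous and strictly increasing. By the main theorem of \cite{ADLT}, \eqref{eq:MFG} with its vertex conditions has a unique normalized solution $(u,\bar\rho,\bar m)$. Moreover $u\in\cD$, and $\bar m$ is the bounded invariant density of the drift $\bar a=-\partial_pH(\cdot,\partial u)$.

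\begin{cor}\label{cor:ADLT}
Play the game with $L(z,a)=\sup_p\{-ap-H(z,p)\}$, with an interval $\sA$ containing the values of $\bar a$, and with the coupling $F(\min(\cdot,r_0))$, where $r_0>\max\bar m$. For every $\delta_N\to0$, the ergodic game included, and all symmetric equilibria, $\lambda+\delta_Nv^i\to\bar\rho$ uniformly. If $\liminf N\delta_N>0$, then also $m_x\to\bar m$ in $M_N$-probability.
\end{cor}

\begin{rem}
The convergence results use the symmetry of the equilibria and the compactness of $\sA$. The question in \cite{CR} is posed for a monotone coupling, with unbounded controls and without symmetry. We do not settle it in that form. Theorem~\ref{thm:sharp} shows that the answer is negative for general couplings.
\end{rem}

\section{Preliminary: particles with bounded drifts}\label{sec:prelim}

No optimality is used in this section. All estimates are uniform over the initial configuration and over the progressively measurable controls with values in $\sA$. The constants $c,C>0$ depend only on the data.

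\subsection{The reference diffusion}

On a network, let $\psi$ be affine on each edge $e$, with value $\gamma_{we}$ at the endpoint $w$. On a torus, let $\psi=1$. The operator $\psi^{-1}\partial(\mu\psi\partial\phi)$, $\phi\in\cD$, differs from $\mu\partial^2\phi$ by a bounded drift. By \eqref{eq:Kirchhoff} it is symmetric in $L^2(\psi\,dz)$. We call its diffusion the \emph{reference diffusion} and denote its semigroup by $P_t$.

Its Dirichlet form satisfies volume doubling and the Poincar\'e inequality. By the parabolic Harnack inequality (see \cite{St}, and \cite{Ha} for metric graphs), $P_t$ has a kernel $p_t(z,y)$ with respect to $\psi(y)dy$ which is continuous and positive for $t>0$. Moreover
\begin{equation}\label{eq:grad}
\|\partial P_t\phi\|_\infty\le Ct^{-3/4}\|\phi\|_\infty,\qquad 0<t\le1 .
\end{equation}
This is classical on a torus. On a network, the spectral theorem bounds $P_t$ from $L^2$ to $H^k$ by $Ct^{-k/2}$ for $k=1,2$, and $\|g\|_\infty^2\le C\|g\|_{L^2}\|g\|_{H^1}$ on each edge.

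We shall use four standard facts.

\smallskip\noindent
(F1) Changing the drift of particle $j$ by a bounded process multiplies the law of $X$ by a stochastic exponential $\zeta^j$ driven by $B^j$. Its moments of all real orders are bounded on bounded time intervals. Integrals against distinct $B^j$ are orthogonal. Hence the average over $j$ of such integrals, if they are bounded in $L^2$, is $O(N^{-1/2})$ in $L^2$.

\smallskip\noindent
(F2) If $0\le\phi\le1$ and $t\ge1$, then $\E\phi(X^j_t)\ge c(\int\phi)^2$. This follows from (F1) on $[t-1,t]$, the Cauchy--Schwarz inequality and the positivity of $p_1$. For a Markov drift, applying it to a set or to its complement shows that the time one kernel is a strict contraction in total variation. The same holds on $\Gamma^N$, with constants depending on $N$.

\smallskip\noindent
(F3) For a bounded Borel drift $\beta$, the equation
\begin{equation}\label{eq:FP}
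\langle\phi,\nu_t\rangle=\langle\phi,\nu_0\rangle+\int_0^t\langle\mu\partial^2\phi+\beta_s\cdot\partial\phi,\nu_s\rangle\,ds,\qquad\phi\in\cD,
\end{equation}
has only one continuous solution with given $\nu_0$ which does not charge the vertices for a.e.\ $t$, namely the law of the diffusion. This follows from Duhamel's formula, \eqref{eq:grad} and Gronwall's lemma in total variation.

\smallskip\noindent
(F4) Given $\cF_{t-\tau}$, the law of $X_t$ has relative entropy at most $CN\tau$ with respect to $\bigotimes_jp_\tau(X^j_{t-\tau},y)\psi(y)dy$. We combine this with the entropy inequality in the following form. If $P$ has relative entropy at most $N\eta$ with respect to $Q$, and $\log E_Qe^{sNZ}\le N(s^2/2+\eta')$ for all $s>0$, then $E_PZ\le\sqrt{2(\eta+\eta')}$.

\subsection{Local densities}

For a path $m$ in $\cP$ and $t\ge\tau>0$, set $m^\tau_t(y)=\psi(y)\int p_\tau(z,y)\,m_{t-\tau}(dz)$. For fixed $\tau$ these densities are bounded and equicontinuous on each edge, and they depend continuously on the path.

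\begin{lem}\label{lem:local}
For $t\ge\tau$ we have $\E\|K_Nm^N_t-m^{N,\tau}_t\|_{L^1}\le C\sqrt\tau+o(1)$. For each $t>0$,
\[
\lim_{\tau\to0}\limsup_{N\to\infty}\E\av_j\bigl|F(K_Nm^N_t(X^j_t))-F(m^{N,\tau}_t(X^j_t))\bigr|=0 .
\]
\end{lem}

\begin{proof}
Let $g=K_Nm^N_t$ and $g^\tau=K_Nm^{N,\tau}_t$. Then $g^\tau-m^{N,\tau}_t\to0$ uniformly off the vertices. Condition on $\cF_{t-\tau}$, and let $Q$ be the product law in (F4). The variable
\[
Z=\|g-g^\tau\|_{L^1}=\sum_{\text{cells }S}|m^N_t(S)-E_Qm^N_t(S)|
\]
satisfies $E_QZ\le\sqrt{n_N/N}$. It changes by at most $2/N$ when one particle moves. McDiarmid's inequality and (F4) give the first claim.

Up to $o(1)$, the average in the second claim equals $\int|F(g)-F(g^\tau)|\,g\,dz$. For any $\tau_0\le t$, this is at most
\[
2\|F\|_\infty\|g-g^{\tau_0}\|_{L^1}+C_{\tau_0}\int|F(g)-F(g^\tau)|\,dz .
\]
Let $N\to\infty$, then $\tau\to0$, then $\tau_0\to0$.
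\end{proof}

\subsection{Loss of labels}

For weights $\theta\in[0,1]^N$ we write $\bar\theta=\av_j\theta^j$. We first show that any macroscopic set of players spreads over the region occupied by the population.

\begin{lem}\label{lem:spread}
There is $\kappa_1>0$ with the following property. Let $t\in[\frac12,1]$ and $\eps,\theta_0>0$, and let $\mathcal K$ be a compact subset of $C(\Gamma;[0,1])$. With probability tending to one, uniformly over deterministic weights with $\bar\theta\ge\theta_0$,
\[
\av_j\theta^j\phi(X^j_t)\ge\kappa_1\bar\theta\,\bigl(\av_j\phi(X^j_t)\bigr)^4-\eps\qquad\text{for all }\phi\in\mathcal K .
\]
\end{lem}

\begin{proof}
By compactness it is enough to treat one function $\phi$. Let $\zeta^j$ turn particle $j$ into a reference diffusion. The process $\zeta^j_sP_{t-s}\phi(X^j_s)$ is a martingale driven by $B^j$. Each of $(\zeta^j)^2$ and $(\zeta^j)^{-1}$ is at most $C$ times a stochastic exponential driven by $B^j$. By (F1) and the bounds on $p_t$, the following inequalities hold at time $t$, up to errors $O(N^{-1/2})$ in $L^2$:
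\[
\av_j\theta^j\zeta^j\phi\ge c\,\bar\theta\!\int\!\phi,\quad
\av_j\zeta^j\phi\le C\!\int\!\phi,\quad
\av_j\theta^j(\zeta^j)^2\le C\bar\theta,\quad
\av_j(\zeta^j)^{-1}\le C .
\]
Here $\phi$ stands for $\phi(X^j_t)$. It remains to combine them with
\[
(\av_j\theta^j\zeta^j\phi)^2\le\av_j\theta^j(\zeta^j)^2\cdot\av_j\theta^j\phi,\qquad
(\av_j\phi)^2\le\av_j\zeta^j\phi\cdot\av_j(\zeta^j)^{-1}.\qedhere
\]
\end{proof}

The next result says that a rule which selects half of the players from the unlabelled configuration at time $1$ must select a fixed share of any macroscopic set chosen at time $0$. The rule is only measurable, so it may use the finest details of the configuration.

\begin{prop}\label{prop:mix}
There are $\kappa\in(0,1)$ and $\eps_N\to0$ with the following property. Let $g:\Gamma\times\cP\to\{0,1\}$ be Borel, with $\av_jg(x_j,m_x)\ge\frac12$ for all $x\in\Gamma^N$. Then for all $\theta\in[0,1]^N$,
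\[
\E\Bigl(\kappa\bar\theta-\av_j\theta^jg(X^j_1,m^N_1)\Bigr)_+\le\eps_N .
\]
\end{prop}

\begin{proof}
Since $\theta^j=\int_0^1\one_{\{\theta^j>s\}}ds$, we may assume that $\theta^j\in\{0,1\}$. Fix $\theta_0>0$ and $\tau\in(0,\frac12]$. If $\bar\theta<\theta_0$ the expectation is at most $\theta_0$, so assume that $\bar\theta\ge\theta_0$.

Choose a finite net in $\Gamma$ such that every $z$ has a point $\tilde z$ in the net with $|\log p_\tau(z,y)-\log p_\tau(\tilde z,y)|\le\tau$ for all $y$. Condition on $\cF_{1-\tau}$, and write $z_j=X^j_{1-\tau}$. By (F4), the law of $X_1$ has relative entropy at most $CN\tau$ with respect to $Q=\bigotimes_jp_\tau(\tilde z_j,y)\psi(y)dy$. Set
\[
\hat\theta(y)=\frac{\sum_j\theta^jp_\tau(\tilde z_j,y)}{\sum_jp_\tau(\tilde z_j,y)},\qquad g^j=g(X^j_1,m^N_1).
\]

\emph{Step 1: the labels can be replaced by $\hat\theta$.} Let $Z=\av_j(\theta^j-\hat\theta(X^j_1))g^j$. Call $(\tilde z_j,\theta^j)$ the type of player $j$. The number $n$ of possible types depends only on $\tau$.

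Consider an auxiliary model with $N$ independent and identically distributed particles. Each one draws a type $(\tilde z,\theta)$ from the empirical distribution of the types, and then a position from $p_\tau(\tilde z,y)\psi(y)dy$. Given all the positions, the weights are independent, and the weight of a particle at $y$ has mean $\hat\theta(y)$. The $g^j$ are functions of the positions. By Hoeffding's lemma, in this model the expectation of $e^{sN|Z|}$ is at most $2e^{Ns^2/2}$.

The event that the drawn types have exactly the prescribed empirical distribution has probability at least $(N+1)^{-n}$. Since $Z$ is a symmetric function of the pairs (type, position), its law conditionally on this event is its law under $Q$. Therefore $E_Qe^{sN|Z|}\le2(N+1)^ne^{Ns^2/2}$, and (F4) gives
\begin{equation}\label{eq:blind}
\E|Z|\le C\sqrt\tau+o(1).
\end{equation}

\emph{Step 2: $\hat\theta$ is rarely small.} Let $\kappa'=8^{-4}\kappa_1/4$, $U=\{\hat\theta<\kappa'\bar\theta\}$ and $\phi=P_\tau\one_U$. By the definition of $\hat\theta$, $\av_j\theta^j\phi(\tilde z_j)\le\kappa'\bar\theta$. Hence $\av_j\theta^j\phi(z_j)\le2\kappa'\bar\theta$.

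The set $U$ is random, but $\phi$ belongs to a compact set of functions which depends only on $\tau$. By Lemma~\ref{lem:spread}, with probability tending to one we have $\av_j\phi(z_j)\le\frac18$, and so $\av_j\phi(\tilde z_j)\le\frac14$. The last average is the $Q$-mean of $\av_j\one_U(X^j_1)$. By Hoeffding's lemma and (F4),
\[
\E\bigl(\av_j\one_U(X^j_1)-\tfrac14\bigr)_+\le C\sqrt\tau+o(1).
\]

\emph{Step 3: conclusion.} We have $\av_j\hat\theta(X^j_1)g^j\ge\kappa'\bar\theta\,(\frac12-\av_j\one_U(X^j_1))$. With \eqref{eq:blind} and $\kappa=\kappa'/4$, the expectation in the statement is at most $\theta_0+C\sqrt\tau+o(1)$. This bound is uniform in $g$, $\theta$, the controls and the initial configuration. Since $\theta_0$ and $\tau$ are arbitrary, the proof is complete.
\end{proof}

\section{The Nash system}\label{sec:Nash}

\subsection{Existence}

\begin{prop}\label{prop:exist}
If $L$ is strictly convex in $a$, a symmetric equilibrium exists for every $N$ and every $\delta\ge0$.
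\end{prop}

\begin{proof}
Here $N$ is fixed. Let $\mathcal C^1$ be the space of continuous functions on $\Gamma^N$ whose partial derivatives are continuous, on each product of closed edges in the case of a network. Let $R_k$ be the resolvent of $N$ independent reference diffusions. By \eqref{eq:grad}, used in one variable at a time, $R_k$ maps bounded Borel functions compactly into $\mathcal C^1$, with norm $O(k^{-1/4})$. It\^o's formula holds for $R_kh$. Indeed, it follows from \eqref{eq:Ito} when $h$ is a product of functions of one variable, and the general case follows by linearity and bounded pointwise limits.

Given a symmetric family $(w^i)$ in $\mathcal C^1$, let $a^i$ minimize $a\cdot\partial_iw^i+f_N(x_i,m_x,a)$ over $\sA$. Let $(v,\lambda)$ be the costs of these feedbacks. If $\delta=0$, $v^i$ is the solution of the Poisson equation which vanishes at a fixed point of the diagonal. The $v^i$ are bounded independently of $w$, by (F2) if $\delta=0$. For $k$ large the drifts can be treated by a Neumann series, so $v^i=R_kh^i$ with $h^i$ bounded independently of $w$.

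Thus $w\mapsto v$ has a relatively compact range. It is continuous, because the linear problem has a unique solution. Schauder's theorem gives a solution of \eqref{eq:Nash}, and It\^o's formula gives \eqref{eq:DPP}.
\end{proof}

\subsection{Comparison of the values of two players}

Consider a symmetric equilibrium, and set $D^{jk}_t=v^j(X_t)-v^k(X_t)$. Let $C_0=1+4\sup_N\sup|f_N|$. By the equality case of \eqref{eq:DPP}, each $v^j(X_t)$ and each $D^{jk}_t$ is the sum of a continuous martingale and a $C_0$-Lipschitz process. Also $\delta|v^j|$, $\delta\osc v^j$ and $\delta|D^{jk}|$ are at most $C_0$.

\begin{prop}\label{prop:values}
There is a constant $K$ such that, for $\delta_N\le1$, $X_0\sim M_N$ and every $T$,
\[
\av_j\av_k\P\Bigl(\sup_{t\le T}|D^{jk}_t|>K\Bigr)\longrightarrow0 .
\]
\end{prop}

\begin{proof}
Let $K_0=6C_0/\kappa^2$. Fix a pair and write $D=D^{jk}$, $p=\P(D_0>K_0)$. By \eqref{eq:quasi} and the bound on $\delta|D|$,
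\[
\E(D_1-K_0)_+\le e^\delta\,\E(D_0-K_0)_+\le\E(D_0-K_0)_++2C_0p .
\]
Since $D$ is a martingale up to a $C_0$-Lipschitz process,
\[
\E[D_1-K_0;\,D_0>K_0]\ge\E(D_0-K_0)_+-C_0p .
\]
Subtracting these inequalities bounds the crossings of the level $K_0$ in both directions:
\begin{equation}\label{eq:cross}
\E[(K_0-D_1)_+;\,D_0>K_0]+\E[(D_1-K_0)_+;\,D_0\le K_0]\le3C_0p .
\end{equation}

We now show that downward crossings are frequent. Let $g^j=1$ if $v^j(X_1)$ is at most the median of $v^1(X_1),\dots,v^N(X_1)$, and $g^j=0$ otherwise. Let $h^k=1$ if $v^k(X_1)$ is at least this median, and $h^k=0$ otherwise. By symmetry, both are rules of the kind considered in Proposition~\ref{prop:mix}.

Set $\theta^{jk}=\one_{\{D^{jk}_0>K_0\}}$ and $\bar p=\E\av_j\av_k\theta^{jk}$. Condition on $X_0$. Apply Proposition~\ref{prop:mix} first to $g$ and the weights $(\theta^{jk})_j$, for each $k$, and then to $h$ and the weights $(\av_j\theta^{jk})_k$. This gives
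\[
\E\av_k\av_j\theta^{jk}g^jh^k\ge\kappa\,\E\av_k\bigl(h^k\av_j\theta^{jk}\bigr)-\eps_N\ge\kappa^2\bar p-2\eps_N .
\]
If $g^jh^k=1$, then $D^{jk}_1\le0$. Averaging \eqref{eq:cross} over the pairs therefore yields $K_0(\kappa^2\bar p-2\eps_N)\le3C_0\bar p$. By the choice of $K_0$, we get $\bar p\to0$.

Let $K=K_0+C_0+1$. If $D$ reaches $K$ at a time $\sigma\le1$, then $\E[(D_1-K_0)_+|\cF_\sigma]\ge1$. By \eqref{eq:cross}, $\P(\sup_{t\le1}D_t>K)\le(1+3C_0)p$. By \eqref{eq:quasi}, the same bound holds on $[n,n+1]$ up to a factor $e^n$. Averaging over the pairs and using $D^{kj}=-D^{jk}$ completes the proof.
\end{proof}

In dimension one the players meet, and the estimate holds everywhere.

\begin{lem}\label{lem:meet}
If $\Gamma$ is a network or a circle, then $|v^j-v^k|\le C$ on $\Gamma^N$.
\end{lem}

\begin{proof}
Two independent reference diffusions are both in the middle third of a fixed edge (or arc) at time $\frac12$ with probability at least $c$. From there they meet before time $1$ with probability at least $c$. By (F1) and the Cauchy--Schwarz inequality, $X^j$ and $X^k$ also meet before time $1$ with probability bounded below, from any initial configuration. So their meeting time $\sigma$ satisfies $\E\sigma\le C$. By symmetry $D^{jk}_\sigma=0$, hence $|D^{jk}_0|\le C_0\E\sigma$.
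\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Passage to the limit}

In this subsection $\delta_N\to0$, and $X$ starts from any laws $M_N$ such that
\begin{equation}\label{eq:stat}
\|M_NS_t-M_N\|_{TV}\to0\qquad\text{for every }t .
\end{equation}
This follows from \eqref{eq:quasi} for the laws in Theorem~\ref{thm:main}. We define $\rho_N$ by \eqref{eq:rho}.

\begin{lem}\label{lem:tight}
The sequence $(m^N,\rho_N)$ is tight. In every limit point $(m,\rho)$ the process $m$ is stationary and its values have densities. Moreover there is a feedback $\alpha$ such that $m_t$ is the conditional law of $X^\alpha_t$ given $m$, and $J_T(\alpha)\le\rho T$ for all $T$.
\end{lem}

\begin{proof}
By \eqref{eq:Ito}, for $\phi\in\cD$ the process $\langle\phi,m^N_t\rangle$ is the sum of a uniformly Lipschitz process and a martingale with variance $O(1/N)$. This gives tightness. The measures $q^N=dt\,\av_j\delta_{(X^j_t,a^j(X_t))}$ are tight as well. Let $(m,dt\,q_t,\rho)$ be a limit point. The first marginal of $q_t$ is $m_t$, and $m$ is stationary by \eqref{eq:stat}.

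The measures $K_Nm^N_t\,dz$ and $m^N_t$ have the same limit. By Lemma~\ref{lem:local} and lower semicontinuity, $\E\|m_t-m^\tau_t\|_{TV}\le C\sqrt\tau$. Hence $m_t$ has a density, and $m^\tau_t\to m_t$ in $L^1$ in probability. In particular the vertices carry no mass, so we can pass to the limit in \eqref{eq:Ito}:
\begin{equation}\label{eq:FPq}
\langle\phi,m_t\rangle=\langle\phi,m_0\rangle+\int_0^t\!\!\int(\mu\partial^2\phi+a\cdot\partial\phi)\,q_s(dz,da)\,ds .
\end{equation}
In the costs, Lemma~\ref{lem:local} lets us replace $K_Nm^N_t$ by $m^{N,\tau}_t$, then let $N\to\infty$, and finally let $\tau\to0$. With \eqref{eq:stat}, this gives
\[
\rho T=\E\int_0^T\!\!\int f(z,m_t,a)\,q_t(dz,da)\,dt .
\]

As in \cite{La}, let $\tilde q_t$ be the conditional expectation of $q_t$ given $(m_s)_{s\le t}$. Let $\alpha(t,z,m)$ be the barycenter of $a$ under $\tilde q_t$ given $z$. Differentiating \eqref{eq:FPq} from the left shows that $\int a\cdot\partial\phi\,dq_t$ is a function of $(m_s)_{s\le t}$ for a.e.\ $t$. So \eqref{eq:FPq} still holds with $\tilde q$ in place of $q$. This means that $m$ solves \eqref{eq:FP} with drift $\alpha$. By (F3), $m_t$ is the conditional law of $X^\alpha_t$. Jensen's inequality gives $J_T(\alpha)\le\rho T$.
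\end{proof}

Optimality in the limit follows once the players share a common value whose fluctuations are $o(\sqrt N)$.

\begin{prop}\label{prop:opt}
Assume that there is a constant $K$ such that for every $T$ there are continuous adapted processes $Y=Y^N$, which may depend on an independent variable drawn at time $0$, satisfying:
\begin{itemize}
\item[\rm(i)] $\av_j\P(\sup_{t\le T}|v^j(X_t)-Y_t|>K)\to0$;
\item[\rm(ii)] $\E(Y_T-Y_0)^2=o(N)$;
\item[\rm(iii)] $\delta|Y|\le K$, and $Y$ is the sum of a martingale and a $K$-Lipschitz process.
\end{itemize}
Then every limit point of $(m^N,\rho_N)$ is a stationary weak equilibrium.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:tight}, it is enough to prove that $J_T(\beta)\ge\rho T-2K$ for every feedback $\beta$. Any feedback is a limit in $dt\otimes dz\otimes\mathrm{Law}(m)$-measure of continuous feedbacks. By Girsanov's formula, $J_T$ is continuous along such limits. We may therefore assume that $\beta$ is continuous. Fix $T$; the constants below may depend on it.

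\emph{Step 1: the deviations.} Let $\beta^j_t=\beta(t,X^j_t,m^N)$. Let $\zeta^j$ be the density in (F1) which replaces the control of player $j$ by $\beta^j$. Write
\[
f^j_t=f_N(X^j_t,m^N_t,a^j(X_t)),\qquad\hat f^j_t=f_N(X^j_t,m^N_t,\beta^j_t).
\]
Player $j$ deviates only until $\sigma_j=T\wedge\inf\{t:|v^j(X_t)-Y_t|>K\}$. Subtracting the two cases of \eqref{eq:DPP} gives
\[
\E\int_0^{\sigma_j}e^{-\delta t}\bigl[(f^j_t-\lambda)-\zeta^j_t(\hat f^j_t-\lambda)\bigr]dt
\le\E\bigl[(\zeta^j_{\sigma_j}-1)e^{-\delta\sigma_j}v^j(X_{\sigma_j})\bigr].
\]
By (i), $\av_j\P(\sigma_j<T)\to0$. The $\zeta^j$ have mean one and are bounded in $L^2$. So the average over $j$ of the left hand side is
\[
\rho_NT-\E\int_0^T\av_j\zeta^j_t\hat f^j_t\,dt+o(1).
\]

On the right hand side, either $\sigma_j=0$ and $\zeta^j_{\sigma_j}=1$, or $|v^j(X_{\sigma_j})-Y_{\sigma_j}|\le K$. Since $\E|\zeta^j_{\sigma_j}-1|\le2$, replacing $v^j(X_{\sigma_j})$ by $Y_{\sigma_j}$ costs at most $2K$. Let $\tilde Y_t=e^{-\delta t}Y_t$. By (iii),
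\[
\E\bigl[(\zeta^j_{\sigma_j}-1)\tilde Y_{\sigma_j}\bigr]=\E\bigl[(\zeta^j_{\sigma_j}-1)(\tilde Y_T-\tilde Y_0)\bigr]+O\bigl(\P(\sigma_j<T)^{1/2}\bigr).
\]
The factor $\tilde Y_T-\tilde Y_0$ does not depend on $j$, and it is $o(\sqrt N)$ in $L^2$ by (ii) and (iii). By (F1), $\av_j(\zeta^j_{\sigma_j}-1)$ is $O(N^{-1/2})$ in $L^2$. We conclude that
\begin{equation}\label{eq:dev}
\rho_NT\le\E\int_0^T\av_j\zeta^j_t\hat f^j_t\,dt+2K+o(1).
\end{equation}

\emph{Step 2: the limit of the deviation cost.} Let $\nu^N_t=\av_j\zeta^j_t\delta_{X^j_t}$. By \eqref{eq:Ito} and (F1), $\nu^N$ solves \eqref{eq:FP} with drift $\beta(\cdot,\cdot,m^N)$ and initial value $m^N_0$, up to martingales with variance $O(1/N)$. Hence $(m^N,\nu^N)$ is tight. For every Borel set $S$,
\[
\nu^N_t(S)^2\le m^N_t(S)\av_j(\zeta^j_t)^2,
\]
so a limit $\nu_t$ does not charge the vertices. It therefore solves \eqref{eq:FP} with drift $\beta(\cdot,\cdot,m)$. By (F3), $\nu_t$ is the conditional law of $X^\beta_t$ given $m$; in particular it has a density.

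By Lemma~\ref{lem:local} and the Cauchy--Schwarz inequality, we may again replace $K_Nm^N_t$ by $m^{N,\tau}_t$ before passing to the limit. The expectation in \eqref{eq:dev} thus converges to $J_T(\beta)$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R=\osc v^1$, which is the oscillation of every $v^k$. Since $\delta R\le C_0$, the condition $N\delta_N\to\infty$ implies $R=o(N)$. It is therefore enough to prove the second statement.

Draw $k$ uniformly in $\{1,\dots,N\}$ and set $Y_t=v^k(X_t)$. Condition (i) of Proposition~\ref{prop:opt} is Proposition~\ref{prop:values}, and (iii) is clear. Let $w_t=Y_t-\min v^k\in[0,R]$. By \eqref{eq:quasi},
\[
\E(w_T-w_0)^2=\E w_T^2-\E w_0^2-2\E[w_0(w_T-w_0)]\le(e^{\delta T}-1)R^2+2C_0TR\le C_TR .
\]
This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Let $V=\av_jv^j$. By Lemma~\ref{lem:meet}, $|v^j-V|\le C$. It is therefore enough to bound $\lambda+\delta\min V$ from below and $\lambda+\delta\max V$ from above.

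Let $W=V-\min V$, and let $x^N$ be a zero of $W$. Then $\E_{x^N}W(X_t)\le C_0t$. Set $T_N=\min(N^{1/4},\delta_N^{-1/2})$, and now let $M_N$ be the average over $t\in[0,T_N]$ of the law of $X_t$ started from $x^N$. Then \eqref{eq:stat} holds, and $\int W\,dM_N\le C_0T_N$.

Start $X$ from $M_N$, and let $Y$ be $V(X_t)$ stopped when $W(X_t)\ge N^{1/3}$. The probability of stopping before time $T$ is at most $C_0(T_N+T)N^{-1/3}\to0$, and $|Y_T-Y_0|\le N^{1/3}$. So Proposition~\ref{prop:opt} applies, and every limit point of $\rho_N$ lies in $[\rho_-,\rho_+]$.

On the other hand, the drift of $V(X_t)$ is $\lambda+\delta V-\av_jf^j_t$. Hence
\[
0\le\frac1{T_N}\E_{x^N}W(X_{T_N})=\lambda+\delta\min V+\delta\int W\,dM_N-\rho_N .
\]
Since $\delta T_N\to0$, we get $\lambda+\delta\min V\ge\rho_--o(1)$. The same argument with $W=\max V-V$ gives $\lambda+\delta\max V\le\rho_++o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ADLT}]
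We keep the letter $F$ for the truncated coupling. Let $(m,\rho)$ be a stationary weak equilibrium, with feedback $\alpha$. We use the monotonicity argument of \cite{LL}. By the first equation in \eqref{eq:MFG},
\[
\mu\partial^2u+a\,\partial u+L(\cdot,a)+F(\bar m)\ge\bar\rho\qquad\text{for all }a\in\sA,
\]
with equality for $a=\bar a$. Applying \eqref{eq:Ito} to $u(X^\alpha_t)$ gives
\[
J_T(\alpha)\ge T\bigl(\bar\rho+\E\langle F(m_0)-F(\bar m),m_0\rangle\bigr)-\osc u .
\]
By (F2), the conditional law of $X^{\bar a}_t$ converges exponentially fast to $\bar m$ in total variation. Hence
\[
J_T(\bar a)=T\bigl(\bar\rho+\E\langle F(m_0)-F(\bar m),\bar m\rangle\bigr)+O(1).
\]
Since $J_T(\alpha)\le\rho T\le J_T(\bar a)+C$, we obtain $\E\int(F(m_0)-F(\bar m))(m_0-\bar m)\,dz\le0$. The integrand is positive wherever $m_0\ne\bar m$, because $r_0>\max\bar m$. Thus $m\equiv\bar m$, and then $\rho=\bar\rho$.

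Theorem~\ref{thm:cost} now gives the convergence of the costs. If $\delta_N>0$, it also gives $\osc v^1=o(1/\delta_N)$. This is $o(N)$ when $\liminf N\delta_N>0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Failure at the critical scale}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We construct a statistic $\Xi(m)$ which has no macroscopic drift while it lies in a small interval. Each player then has an influence of order $1/N$ on $\Xi$ which lasts for a time of order $N$, and he takes it into account.

\emph{Step 1: a conserved statistic.} Let $Z_k(m)=\langle\cos kz,m\rangle$. Let $\omega$ be smooth and nondecreasing on $[0,1]$, with $\omega(s)=s$ for $s\le\frac12$ and $\omega(s)=1$ for $s\ge\frac34$. Set $\chi(s)=1$ on $[-1,\frac12]$ and $\chi(s)=(\omega(s)/s)^{1/4}$ on $[\frac12,1]$. Then $\chi$ is smooth and positive. The function $n(s)=\chi(s)+4s\chi'(s)$ is nonnegative and vanishes for $s\ge\frac34$, since it equals $\omega'/\chi^3$ for $s>0$. Define
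\[
\Xi=Z_1\chi(Z_2),\qquad\varphi_m(z)=\chi(Z_2)\cos z+Z_1\chi'(Z_2)\cos2z .
\]
Thus $\varphi_m$ is the derivative of $\Xi$ with respect to $m$. We have $\langle\varphi_m'',m\rangle=-Z_1n(Z_2)$ and
\[
B(m):=-\langle\varphi_m'\sin z,m\rangle=\tfrac12\chi(Z_2)(1-Z_2)+O(|Z_1|).
\]
Fix $r>0$ so small that $B\ge c$ whenever $|\Xi|\le3r$ and $Z_2\le\frac78$. Let $\eta$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[-r,r]$ and supported in $[-2r,2r]$. Set
\[
\ell(m)=\frac{\eta(\Xi)Z_1n(Z_2)}{B(m)},\qquad a^*(z,m)=-\ell(m)\sin z,
\]
with $\ell=0$ where the numerator vanishes. Then $\ell$ is smooth.

Let $\cL$ be the generator of $X$ when all the players use $a^*$. For any smooth $\Psi:\R\to\R$, the chain rule gives the exact identity
\begin{equation}\label{eq:gen}
\begin{gathered}
\cL[N\Psi(\Xi)]=-N\Psi'(\Xi)(1-\eta(\Xi))Z_1n(Z_2)+Q_\Psi(m),\\
Q_\Psi=\Psi''(\Xi)\langle(\varphi_m')^2,m\rangle+\Psi'(\Xi)\,q(m).
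\end{gathered}
\end{equation}
Here $m=m_x$, and $q$ is a smooth function which depends neither on $N$ nor on $\Psi$.

\emph{Step 2: the equilibrium in case {\rm(a)}.} Let $\Phi$ be smooth, with $\Phi'>0$ on $(-r,r)$ and $\Phi'=0$ elsewhere. Set $p(z,m)=\Phi'(\Xi)\varphi_m'(z)$, $b=a^*+p$, and
\begin{equation}\label{eq:cost}
f(z,m,a)=\tfrac12(a-a^*)^2-p\,(a-a^*)+\vartheta\Phi(\Xi)-Q_\Phi(m).
\end{equation}
This cost has the form (a). Let $\sA$ contain the values of $a^*$ and $b$ in its interior.

Take $\lambda=0$ and $v^i=N\Phi(\Xi(m_x))$ for all $i$. Then $\partial_iv^i=p(x_i,m_x)$ and $\delta_Nv^i=\vartheta\Phi(\Xi)$. Since $\Phi'(1-\eta)=0$, \eqref{eq:gen} gives $\cL v^i=Q_\Phi$. Therefore
\[
\cL v^i+(a-a^*)\partial_iv^i+f(x_i,m_x,a)-\delta_Nv^i=\tfrac12(a-a^*)^2 .
\]
So \eqref{eq:Nash} holds for every $N$, with the feedback $a^*$.

\emph{Step 3: the limit charges $\{|\Xi|<r\}$.} Let $m$ be a limit point of $m^N$. By \eqref{eq:FPq}, it solves \eqref{eq:FP} with drift $a^*(\cdot,m_t)$. We have $\int(\varphi_m')^2dz\ge c$, so (F2), (F3) and stationarity give $\langle(\varphi_{m_0}')^2,m_0\rangle\ge c$ almost surely.

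Let $\Psi>0$ be smooth, with $\Psi(\xi)=e^{-k|\xi|}$ for $|\xi|\ge r$. Since $Z_1$ has the sign of $\Xi$, the first term on the right of \eqref{eq:gen} is nonnegative. By the definition of $M_N$,
\[
\int\cL[N\Psi(\Xi)]\,dM_N\le\vartheta\int\Psi(\Xi)\,dM_N .
\]
Hence $\E[Q_\Psi(m_0)-\vartheta\Psi(\Xi(m_0))]\le0$. On $\{|\Xi|\ge r\}$ the integrand is at least $(ck^2-Ck-\vartheta)\Psi$, which is positive for $k$ large. It follows that $\P(|\Xi(m_0)|<r)>0$.

\emph{Step 4: the limit is not an equilibrium.} Let $\rho_0=\E[\vartheta\Phi(\Xi(m_0))-Q_\Phi(m_0)]$. Suppose that a feedback $\alpha$ reproduces $m$. Testing \eqref{eq:FP} with $\cos z$ and $\cos2z$, for the two drifts $\alpha$ and $a^*$, gives $\langle p\,(\alpha-a^*),m_t\rangle=0$ for a.e.\ $t$. By \eqref{eq:cost}, $J_T(\alpha)\ge\rho_0T$.

For the feedback $b$, we use (F2) conditionally on $m$ and find
\[
J_T(b)=\rho_0T-\tfrac12\E\int_0^Tp(X^b_t,m_t)^2dt\le\rho_0T-c\,(T-1)\,\E\,\Phi'(\Xi(m_0))^4 .
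\]
The last expectation is positive by Step 3. So $J_T(\alpha)-J_T(b)$ grows linearly in $T$, which contradicts Definition~\ref{def:weak}.

\emph{Step 5: case {\rm(b)}.} Let $U(z,m)=-\ell(m)\cos z-\Phi'(\Xi)\varphi_m(z)$, so that $\partial_zU=-b$. Take $\lambda=0$ and
\[
v^i=N\Phi(\Xi(m_x))+U(x_i,m_x).
\]
Then $a^i:=-\partial_iv^i=a^*(x_i,m_x)-w(x_i,m_x)/N$, where $w$ is smooth and independent of $N$. Let $\cL'$ be the generator for these feedbacks. Define
\[
G_N(x_i,m_x)=\delta_Nv^i-\cL'v^i-\tfrac12(a^i)^2 .
\]
Then \eqref{eq:Nash} holds with the cost $\frac12a^2+G_N$. The chain rule shows that $G_N$ is smooth and that $G_N=G+O(1/N)$, with
\[
G=\vartheta\Phi(\Xi)-Q_\Phi+\langle pw,m\rangle-\partial_z^2U-a^*\partial_zU-\dot U-\tfrac12(a^*)^2 .
\]
Here $\dot U$ is the derivative of $U(z,\cdot)$ along the flow \eqref{eq:FP} with drift $a^*$.

A limit point $m$ still follows this flow. The additional drift $-w/N$ changes only the function $q$ in \eqref{eq:gen}, so Step 3 is unchanged. Finally, apply It\^o's formula to $U(X^\beta_t,m_t)$. It shows that, up to a term bounded independently of $T$ and $\beta$, $J_T(\beta)$ is the cost associated with \eqref{eq:cost}, plus $T\,\E\langle pw,m_0\rangle$. The last term does not depend on $\beta$, so the conclusion of Step 4 remains valid.
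\end{proof}

\end{document}
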